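\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\la}{{\langle}}
\newcommand{\ra}{{\rangle}}
\newcommand{\q}{{\mathfrak{q}}}
\renewcommand{\c}{{\mathfrak{c}}}

\title[Partial positivity is undecidable]{Homotopy types in the analytic continuation of a polytope and undecidability of partial positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The analytic continuation of a parametric polytope is a signed sum of pieces, each of which carries a simplicial complex. The homology of these complexes decides whether the corresponding line bundle on a toric manifold is $q$-ample. We show that their homotopy groups constrain the curvature of every Hermitian metric. We then construct line bundles for which this constraint is exact and the complex is arbitrary. It follows that no algorithm decides whether a line bundle on a projective toric $n$-fold is $q$-positive, for any fixed $n$ and $q$ with $14\leq q\leq n-3$. Thus the Andreotti--Grauert vanishing theorem has no converse with decidable hypotheses. We also show that the usual converse fails on toric Fano manifolds, by almost half the dimension.
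\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\mu_1,\dots,\mu_N\in\Z^n$ be the primitive generators of the rays of a smooth projective fan $\Sigma$. For $b\in\Z^N$, the inequalities
\begin{equation}\label{eq:mirage}
\la\mu_i,y\ra\leq b_i,\qquad 1\leq i\leq N,
\end{equation}
define a polytope $\q(b)\subset\R^n$ and a line bundle $L_b$ on the toric manifold $X$ of $\Sigma$. When $L_b$ is not ample, the object which describes it is the analytic continuation of $\q(b)$, studied by Varchenko \cite{Varchenko} and by Berline and Vergne \cite{BV}. It is a sum, with integral multiplicities, of pieces indexed by subsets $B\subseteq\{1,\dots,N\}$. The piece indexed by $B$ consists of the points $y$ which violate exactly the inequalities with index in $B$.

The fan defines a triangulation $\Delta$ of the sphere $S^{n-1}$, with vertices $1,\dots,N$. We write $\Delta_A$ for the full subcomplex on a set $A$ of vertices. Up to sign, the multiplicity of the piece indexed by $B$ is the reduced Euler characteristic of $\Delta_{B^c}$. These multiplicities give the alternating sum of the cohomology groups of $L_b$. The individual groups, whose study is proposed at the end of \cite{BV}, are given by the homology of the complexes $\Delta_{B^c}$. This article is about their \emph{homotopy type}, which turns out to govern the curvature of $L_b$.

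\begin{definition}
A subset $B$ \emph{occurs} for $b\in\R^N$ if there exists $y\in\R^n$ such that $\la\mu_i,y\ra\geq b_i$ for $i\in B$ and $\la\mu_i,y\ra\leq b_i$ for $i\notin B$.
\end{definition}

Here are two examples. For the interval $-b_1\leq y\leq b_2$ we have $X=\PP^1$. The complex $\Delta_{B^c}$ is empty only for $B=\{1,2\}$. This set occurs exactly when $b_1+b_2\leq0$, that is, when $L_b$ has no metric of positive curvature. Next, take the rectangle with sides of lengths $1$ and $-1$, which corresponds to $\mathcal O(1,-1)$ on $\PP^1\times\PP^1$. For every set $B$ which occurs, $\Delta_{B^c}$ is nonempty, but for the central piece it is disconnected. Accordingly, the curvature can have one positive eigenvalue at every point, but not two.

Let us recall the general problem. A line bundle $L$ on a projective manifold $X$ of dimension $n$ is \emph{$q$-positive} if it has a smooth Hermitian metric whose curvature has at least $n-q$ positive eigenvalues at every point. It is \emph{$q$-ample} if, for every coherent sheaf $\mathcal E$, we have $H^p(X,\mathcal E\otimes L^k)=0$ for $p>q$ and all large $k$. Andreotti and Grauert \cite{AG} proved that a $q$-positive line bundle is $q$-ample. For $q=0$ the converse holds, so that the existence of a positive metric is an algebraic property.

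Demailly, Peternell and Schneider \cite{DPS} asked whether the converse holds for all $q$; see also \cite{Demailly,Totaro}. It holds on surfaces (Matsumura \cite{Matsumura}) and for $q=n-1$ (Yang \cite{Yang}). Ottem \cite{Ottem} found counterexamples for $n/2-1<q<n-2$. They rest on a Lefschetz theorem with integral coefficients, which holds for $q$-positive line bundles and can fail for $q$-ample ones. This leaves room for a corrected converse, in which $q$-ampleness is supplemented by conditions on torsion, on reductions modulo primes, or on other computable invariants. On toric manifolds one would expect a combinatorial criterion, such as the one that Broomhead, Ottem and Prendergast-Smith \cite{BOP} obtained for $q$-ampleness.

Our main result is that no such criterion exists.

\begin{theorem}\label{th:undecidable}
Fix integers $n$ and $q$ with $14\leq q\leq n-3$. There is no algorithm which, given a smooth projective fan in $\R^n$ and a vector $b\in\Z^N$, decides whether $L_b$ is $q$-positive. This remains true if we only consider those $L_b$ which are $q$-ample over every field.
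\end{theorem}

Here, ``over a field $\kk$'' refers to the toric variety and the line bundle defined over $\kk$ by the same fan and the same $b$. We will also see that no recursively enumerable family of obstructions to $q$-positivity is complete (Corollary \ref{co:enumerable}).

The proof has two halves. The first is a necessary condition. It applies to all metrics, whether or not they are invariant under the compact torus.

\begin{theorem}\label{th:homotopy}
Let $1\leq r\leq n$. If $L_b$ is $(n-r)$-positive, then $\Delta_{B^c}$ is $(r-2)$-connected for every $B$ which occurs for $b$.
\end{theorem}

A space is \emph{$m$-acyclic over $\kk$} if its reduced homology with coefficients in $\kk$ vanishes in degrees $\leq m$. For $m=-1$, both ``connected'' and ``acyclic'' mean nonempty. Replacing ``connected'' by ``acyclic'' in Theorem \ref{th:homotopy} gives exactly the criterion for $(n-r)$-ampleness (Proposition \ref{prop:ample}).

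The second half is an existence theorem for metrics. We construct line bundles for which the condition of Theorem \ref{th:homotopy} is sufficient, and bears on a single complex which can be prescribed.

\begin{theorem}\label{th:universal}
Let $K$ be a nonempty finite simplicial complex, and let $n>d\geq2\dim K+2$. One can construct, by an algorithm, a projective toric manifold $X$ of dimension $n$ and a line bundle $L$ on $X$ with the following properties, for every integer $r\geq2$ such that $n\geq2d+2r-1$.

\noindent(i) $L$ is $(n-r)$-ample over a field $\kk$ if and only if $K$ is $(r-2)$-acyclic over $\kk$.

\noindent(ii) If $L$ is $(n-r)$-positive, then $K$ is $(r-2)$-connected.

\noindent(iii) If $K$ is $(r-2)$-connected and $r\leq d-3$, then $L$ is $(n-r)$-positive.
\end{theorem}

For $d=6$ and $r=3$, each $2$-dimensional complex $K$ thus gives a line bundle on a toric $17$-fold which is $14$-positive if and only if $K$ is simply connected.

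The idea of the construction is the following. We first choose a toric manifold $X_0$ of dimension $d$, and a line bundle on it, so that the complex at the point $y=0$ is $K$. We have no control over the other pieces. We then form a bundle with fiber $X_0$ over a product of projective lines. In the base directions, the eigenvalues of the curvature are linear functions of the moment map of $X_0$, and we choose these functions so that at least $r$ of them are positive wherever the moment map does not vanish. Only the zeroes of the moment map matter then. They are the critical points of one function on $\R^d$, and those of the wrong index can be removed by handle theory.

The same construction shows that the two notions can be far apart, even on very simple manifolds.

\begin{theorem}\label{th:gap}
\noindent(i) For every odd $n\geq17$, there is a line bundle on a projective toric $n$-fold which is $\frac{n+11}{2}$-ample over every field, and such that the curvature of every metric has at most two positive eigenvalues at some point.

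\noindent(ii) There is a constant $C_0$ with the following property. For every $\epsilon>0$, there are toric Fano manifolds of arbitrarily large dimension $n$ with a line bundle which is $q$-ample for some $q\leq(\frac12+\epsilon)n$, and such that the curvature of every metric has at most $C_0$ positive eigenvalues at some point.
\end{theorem}

Let us indicate what we borrow. The proof of Theorem \ref{th:homotopy} is the Morse-theoretic argument of Andreotti and Frankel \cite{AF}; the idea of using such an argument against the converse of the Andreotti--Grauert theorem is Ottem's. The link between the moment map of a non-ample line bundle and the signed polytope is due to Karshon and Tolman \cite{KT}. Our curvature formula is an instance of minimal coupling \cite{GLS}. The transfer of unsolvable problems from groups to manifolds goes back to Markov; see \cite{Weinberger} for its use in Riemannian geometry. As far as we know, it had not been applied to the positivity of line bundles.

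We do not know whether $q$-positivity is decidable when $1\leq q\leq\min(13,n-2)$ or when $q=n-2\geq1$. Nor do we know whether the converse of Theorem \ref{th:homotopy} holds on every toric manifold. Our results do not settle Demailly's asymptotic version of the converse \cite{Demailly}, which concerns integrals of the curvature.

\section*{List of notations}

\[\begin{array}{ll}
\Sigma,\ \mu_i & \mbox{a smooth projective fan, its primitive ray generators}\\
X,\ T,\ D_i & \mbox{the toric manifold, its open torus, its boundary divisors}\\
\q(b),\ L_b & \mbox{the polytope (\ref{eq:mirage}), the line bundle }\mathcal O(\sum_ib_iD_i)\\
\Delta,\ \Delta_A & \mbox{the simplicial complex of $\Sigma$, its full subcomplex on $A$}\\
B^c & \mbox{the complement of $B$ in the set of indices}\\
\Phi=(\phi_i),\ \lambda & \mbox{the classes of the $D_i$, the class $\sum_ib_i\phi_i$ of $L_b$}\\
\c(\Phi^B_{\rm flip}) & \mbox{the cone generated by the $-\phi_i$, $i\in B$, and the $\phi_i$, $i\notin B$}\\
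h_b & \mbox{the function linear on each cone, with $h_b(\mu_i)=b_i$}\\
U_\sigma,\ w_i,\ t_i & \mbox{a toric chart, its coordinates, $t_i=-\log|w_i|$}\\
J & \mbox{the moment map of an invariant metric}
\end{array}\]

\section{The complexes attached to the pieces}

\subsection{Flipped cones}

We regard the $\mu_i$ as outward normals. Thus, for $y\in\Z^n$, the character $z^y$ of $T=(\C^*)^n$ has a pole of order $\la\mu_i,y\ra$ along $D_i$, and it is a section of $L_b$ exactly when $y\in\q(b)$. For the standard facts on toric varieties we refer to \cite{CLS}.

Let $\phi_i$ be the class of $D_i$ in
$$
\operatorname{Pic}(X)\otimes\R=\R^N/\{(\la\mu_i,y\ra)_i\,;\ y\in\R^n\},
$$
and let $\lambda=\sum_ib_i\phi_i$. The solutions of $\sum_ix_i\phi_i=\lambda$ are the vectors with coordinates $x_i=b_i-\la\mu_i,y\ra$. Hence
\begin{equation}\label{eq:occurs}
B\mbox{ occurs for }b\iff\lambda\in\c(\Phi^B_{\rm flip}).
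\end{equation}
These closed cones are the flipped cones of \cite{BV}.

\subsection{Partial ampleness}

Let $y\in\Z^n$ and $B=\{i\,;\ \la\mu_i,y\ra>b_i\}$. Over any field $\kk$, the subspace of weight $y$ in the cohomology of $L_b$ is
\begin{equation}\label{eq:demazure}
H^p(X,L_b)_y\simeq\widetilde H^{p-1}(\Delta_B;\kk)\simeq\widetilde H_{n-p-1}(\Delta_{B^c};\kk).
\end{equation}
The first isomorphism is Demazure's formula \cite{Demazure}, \cite[Theorem 9.1.3]{CLS}. The second is Alexander duality in the sphere $\Delta$. The next proposition is a form of the description of the $q$-ample cone in \cite{BOP}, which builds on \cite{HKP}.

\begin{proposition}\label{prop:ample}
Let $1\leq r\leq n$. Then $L_b$ is $(n-r)$-ample over $\kk$ if and only if $\Delta_{B^c}$ is $(r-2)$-acyclic over $\kk$ for every $B$ which occurs for $b$.
\end{proposition}

\begin{proof}
A coherent sheaf has a left resolution by finite sums of line bundles, and cohomology vanishes in degrees $>n$. So it is enough to test $q$-ampleness on the sheaves $\mathcal E=L_a$, $a\in\Z^N$. In (\ref{eq:demazure}), the condition $p>n-r$ is equivalent to $n-p-1\leq r-2$.

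If $B$ does not occur for $b$, then, by (\ref{eq:occurs}), it does not occur for $b+a/k$ when $k$ is large. Hence it does not occur for $a+kb$. This proves that the condition is sufficient.

Conversely, suppose that $B$ occurs for $b$. The point $y$ in the definition can be chosen rational. Let $a_i=-1$ for $i\in B$ and $a_i=0$ otherwise. For every $k\geq1$ such that $ky$ is integral, we have $B=\{i\,;\ \la\mu_i,ky\ra>a_i+kb_i\}$. So $\widetilde H_{n-p-1}(\Delta_{B^c};\kk)$ is a summand of $H^p(X,L_a\otimes L_b^k)$ for infinitely many $k$.
\end{proof}

\section{Curvature and homotopy}

\subsection{Weights}

On $T$, we write $z_j=e^{x_j+\sqrt{-1}\theta_j}$, and we use the complete flat metric $|dx|^2+|d\theta|^2$. We identify $\R^n$ with the subset $\theta=0$ of $T$.

A maximal cone $\sigma$, regarded as a set of indices, gives a chart $U_\sigma\simeq\C^n$ with monomial coordinates $w_i$, $i\in\sigma$, in which $D_i=\{w_i=0\}$. On $T$ we have
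$$
x=\sum_{i\in\sigma}t_i\mu_i,\qquad t_i=-\log|w_i|.
$$
Thus $x$ belongs to the cone $\sigma$ exactly when $w$ belongs to the closed unit polydisc.

\begin{definition}
Let $b\in\R^N$. A \emph{weight of type $b$} is a function $\varphi:T\to\R$ such that, for every maximal cone $\sigma$,
\begin{equation}\label{eq:weight}
\varphi=\psi_\sigma(w)+\sum_{i\in\sigma}b_it_i,
\end{equation}
with $\psi_\sigma$ smooth on $U_\sigma$. It is \emph{invariant} if it depends only on $x$.
\end{definition}

The Levi forms of the $\psi_\sigma$ glue to a smooth Hermitian form on $X$, which we call the Levi form of $\varphi$. For $b\in\Z^N$, the formula $\|1\|=e^{-\varphi}$ identifies the weights of type $b$ with the smooth Hermitian metrics on $L_b$. The curvature is then the Levi form, up to a positive constant.

\begin{lemma}\label{lem:infinity}
Let $\varphi$ be a weight of type $b$.

\noindent(i) The function $\varphi-h_b(x)$ is bounded on $T$.

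\noindent(ii) If $b_i\neq0$ for all $i$, there is $\delta>0$ such that $|d\varphi|\geq\delta$ outside a compact subset of $T$.
\end{lemma}

\begin{proof}
When $x\in\sigma$, we have $\varphi-h_b=\psi_\sigma$, and $\psi_\sigma$ is bounded on the closed unit polydisc. On this polydisc we also have $\partial\varphi/\partial t_i=b_i+O(|w_i|)$. If $x\in\sigma$ is large, then one of the $|w_i|$ is small, and the corresponding derivative is close to $b_i$.
\end{proof}

\begin{lemma}\label{lem:cone}
Assume that $b_i\neq0$ for all $i$, and let $P=\{i\,;\ b_i>0\}$. Then $\{h_b>0\}\subset\R^n$ is homotopy equivalent to $\Delta_P$. For $c>0$, the set $\{h_b\geq c\}$ is a deformation retract of $\{h_b>0\}$.
\end{lemma}

\begin{proof}
In each cone, shrink to $0$ the coordinates $t_i$ with $i\notin P$. This does not decrease $h_b$, and it retracts $\{h_b>0\}$ onto the cone over $\Delta_P$ with its apex removed. The second assertion follows from the homogeneity of $h_b$.
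\end{proof}

\subsection{The necessary condition}

\begin{proof}[Proof of Theorem \ref{th:homotopy}]
Let $\varphi$ be a weight of type $b$ whose Levi form has at least $r$ positive eigenvalues at every point of $X$. Suppose that $B$ occurs, and let $y$ be a corresponding point. Put $e_i=-1$ for $i\in B$ and $e_i=1$ for $i\notin B$, and choose a weight $\varphi'$ of type $e$. For $\epsilon>0$, the function
$$
f=\varphi-\la x,y\ra+\epsilon\varphi'
$$
is a weight of type $a$, where $a_i=b_i-\la\mu_i,y\ra+\epsilon e_i$. We have $a_i<0$ on $B$ and $a_i>0$ on $B^c$. The function $\la x,y\ra$ is pluriharmonic and $X$ is compact. So, for small $\epsilon$, the Levi form of $f$ still has at least $r$ positive eigenvalues everywhere.

By Lemma \ref{lem:infinity}, the critical set of $f$ in $T$ is compact. After a $C^2$-small perturbation with compact support, we may assume that $f$ is a Morse function with the same properties.

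Let $Q$ be the real Hessian of $f$ at a critical point, and let $\Pi$ be a complex subspace of dimension $r$ on which the Levi form is positive. Then $Q(v)+Q(\sqrt{-1}\,v)>0$ for every nonzero $v\in\Pi$. A real subspace of $\Pi$ of dimension $>r$ contains a complex line, so $Q$ cannot be $\leq0$ on it. Hence $Q$ has at least $r$ positive eigenvalues. In other words, every critical point of $-f$ has index $\geq r$.

The metric on $T$ is complete, and $f$ satisfies the Palais--Smale condition by Lemma \ref{lem:infinity}. Morse theory therefore applies \cite{Palais}. For regular values $c'<c$, the set $\{f\geq c'\}$ is obtained from $\{f\geq c\}$, up to homotopy, by attaching cells of dimension $\geq r$.

Let $C$ be a bound for $|f-h_a|$, and fix a regular value $c>C$. Consider a continuous map $S^j\to\{h_a>0\}\subset\R^n$, where $-1\leq j\leq r-2$ and $S^{-1}=\emptyset$. By a dilation, we deform it to a map with values in $\{h_a\geq c+C\}$, hence in $\{f\geq c\}$. Extend it to a map from the disc $D^{j+1}$ to $\R^n\subset T$. The image lies in some $\{f\geq c'\}$. Since $j+1<r$, we can push this extension into $\{f\geq c\}$, keeping it fixed on $S^j$. Its projection to $\R^n$ then takes values in $\{h_a\geq c-C\}\subset\{h_a>0\}$.

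Thus $\{h_a>0\}$ is $(r-2)$-connected. By Lemma \ref{lem:cone}, so is $\Delta_{B^c}$.
\end{proof}

With Proposition \ref{prop:ample}, we obtain the following.

\begin{corollary}
If $L_b$ is $q$-positive, then it is $q$-ample over every field.
\end{corollary}

\subsection{Removing critical points}

We now prove a converse which concerns the single point $y=0$. We use the following theorem of Wall \cite[Theorem 3]{Wall}.

\begin{theorem}[Wall]\label{th:wall}
Let $W$ be a compact connected smooth cobordism of dimension $d$ from $V$ to $V'$, which is a product along $\partial V$. If the pair $(W,V)$ is $m$-connected and $m\leq d-4$, then $W$ is obtained from a collar of $V$ by attaching handles of index $>m$.
\end{theorem}

We need it in terms of functions, through the usual correspondence between handle decompositions and Morse functions \cite{Milnor}. Write $\partial W=V\cup(\partial V\times[-c,c])\cup V'$. Let $f:W\to[-c,c]$ be equal to $c$ on $V$, to $-c$ on $V'$ and to the second projection on $\partial V\times[-c,c]$, with no critical point near $\partial W$. Then, under the hypotheses of the theorem, $f$ can be changed away from $\partial W$ so that $-f$ becomes a Morse function whose critical points all have index $>m$.

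\begin{proposition}\label{prop:remove}
Let $\Sigma$ be a smooth projective fan in $\R^d$. Let $b\in\Z^N$, with $b_i\neq0$ for all $i$, and let $P=\{i\,;\ b_i>0\}$. Assume that $\Delta_P$ is $(r-2)$-connected, where $2\leq r\leq d-3$. Then there is an invariant weight $f:\R^d\to\R$ of type $b$ whose Hessian has at least $r$ positive eigenvalues at every critical point.
\end{proposition}

\begin{proof}
Write $b=b'-b''$, with $L_{b'}$ and $L_{b''}$ very ample. We start from the quotient of the two Fubini--Study metrics, whose weight is
$$
f(x)=\frac12\log\sum_{y\in\q(b')\cap\Z^d}e^{2\la x,y\ra}-\frac12\log\sum_{y\in\q(b'')\cap\Z^d}e^{2\la x,y\ra}.
$$
By Lemma \ref{lem:infinity}, there are positive constants $C$, $\delta$, $R$ such that $|f-h_b|\leq C$ everywhere and $|\nabla f|\geq\delta$ for $|x|\geq R$. Outside the ball of radius $R$, the vector field $Z=\nabla f/|\nabla f|^2$ has length at most $1/\delta$. Choose $c>C$ such that $|f|<c$ on this ball, and put
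$$
S=f^{-1}([-c,c]),\qquad M=f^{-1}(c).
$$

We first determine the homotopy types of $S$ and $M$. The flow of $Z$ shows that $S$ is a deformation retract of $\R^d$, and it identifies $\{f\geq c\}$ with $M\times[c,\infty)$. Consider the three inclusions
$$
\{f\geq c+2C\}\subset\{h_b\geq c+C\}\subset\{f\geq c\}\subset\{h_b\geq c-C\}.
$$
The composite of the first two is a homotopy equivalence. So is the composite of the last two, by Lemma \ref{lem:cone}. Therefore the middle inclusion is a homotopy equivalence. It follows that $M$ has the homotopy type of $\Delta_P$, while $S$ is contractible.

Next, we cut $S$ down to a compact cobordism. The function $\rho(x)=\sum_j\cosh(2x_j)$ is proper. In the variables $e^{2x_j}$, both $M$ and $\rho$ are semialgebraic, so $\rho|_M$ has finitely many critical values. Choose $\rho_0$ larger than all of them, and so large that $\rho(x)\geq\rho_0$ implies $|x|>R+2c/\delta$. Let
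$$
V=M\cap\{\rho\leq\rho_0\},\qquad E=M\cap\{\rho\geq\rho_0\}.
$$
Then $V$ is a compact manifold with boundary, and $E\simeq\partial V\times[0,\infty)$.

A trajectory of $-Z$ which starts on $E$ reaches the level $-c$ without meeting the ball of radius $R$. These trajectories define a closed embedding of $E\times[-c,c]$ in $S$, on which $f$ is the second projection. Let
$$
W=S\setminus\bigl((E\setminus\partial V)\times[-c,c]\bigr).
$$
This set is closed. It is also bounded: a point of $S$ which is far enough from the origin flows up to $M$ along a path of length at most $2c/\delta$, and so it arrives in $E\setminus\partial V$. Thus $W$ is a compact cobordism from $V$ to $V'=W\cap f^{-1}(-c)$. It is a product along $\partial V$, and its interior contains all the critical points of $f$.

Since $E\simeq\partial V\times[0,\infty)$, the pair $(W,V)$ is a deformation retract of $(S,M)$. So $W$ is contractible and $V$ is $(r-2)$-connected. Hence $(W,V)$ is $(r-1)$-connected, with $r-1\leq d-4$. By Theorem \ref{th:wall}, we can change $f$ on a compact subset of the interior of $W$ so that all the critical points of $-f$ are nondegenerate of index $\geq r$. A change with compact support preserves the type of a weight.
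\end{proof}

\section{Line bundles with a prescribed complex}

\subsection{The fiber}

\begin{lemma}\label{lem:embed}
Let $K$ be a nonempty finite simplicial complex and $d\geq2\dim K+2$. One can construct, by an algorithm, a smooth projective fan $\Sigma$ in $\R^d$ and a set $P$ of indices such that $\Delta_P$ is a subdivision of $K$.
\end{lemma}

\begin{proof}
Take a rational cyclic polytope of dimension $d$ which has at least as many vertices as $K$ and contains the origin in its interior. It is simplicial, and any set of at most $d/2$ of its vertices spans a face. So $K$ is a subcomplex of its boundary. The cones over the faces form a simplicial projective fan.

Take the barycentric subdivision of this fan, and then resolve its singularities. Both steps are computable sequences of star subdivisions, and they preserve projectivity \cite[Section 11.1]{CLS}. After the first step, the subcomplex which subdivides $K$ is full, and a full subcomplex remains full under subdivision. We let $P$ be its set of vertices in the final fan.
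\end{proof}

For the rest of this section we fix such a fan $\Sigma$, with toric manifold $X_0$. We put $b_i=1$ for $i\in P$ and $b_i=-1$ for $i\notin P$.

\subsection{The bundle}

Let $s=n-d$, and consider the vectors
$$
u_j=(-1)^j(1,j,\dots,j^{d-1})\in\Z^d,\qquad1\leq j\leq s.
$$
The following lemma is due to Gale \cite{Gale}.

\begin{lemma}\label{lem:gale}
Assume that $s\geq d+2r-1$. For every nonzero $y\in\R^d$, at least $r$ of the numbers $\la u_j,y\ra$ are positive.
\end{lemma}

\begin{proof}
We have $\la u_j,y\ra=(-1)^jp(j)$, where $p$ is a nonzero polynomial of degree $<d$. Suppose that at most $r-1$ of these numbers are positive. Delete their indices one by one from the sequence $1,\dots,s$, each together with an adjacent term, so that the parities continue to alternate. At least $d+1$ terms remain. So $p$ is alternately $\geq0$ and $\leq0$ at $d+1$ increasing points. The divided difference of $p$ at these points vanishes, and its terms are all $\geq0$ or all $\leq0$. Hence $p$ has $d+1$ roots, which is impossible.
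\end{proof}

We consider the following inequalities in the variables $(y,\eta)\in\R^d\times\R^s$:
\begin{equation}\label{eq:system}
\la\mu_i,y\ra\leq b_i\quad(1\leq i\leq N),\qquad0\leq\eta_j\leq\la u_j,y\ra\quad(1\leq j\leq s).
\end{equation}
If $e_1,\dots,e_s$ is the standard basis of $\R^s$, their normals are
$$
(\mu_i,0),\qquad\nu_j^-=(0,-e_j),\qquad\nu_j^+=(-u_j,e_j),
$$
and their parameter is $\widetilde b=(b,0,\dots,0)$. Let $\widetilde\Sigma$ be the set of cones generated by a cone of $\Sigma$ together with at most one of $\nu_j^-$, $\nu_j^+$ for each $j$.

For $(x,\xi)\in\R^d\times\R^s$, put $\pi(x,\xi)=x+\sum_j\max(\xi_j,0)u_j$. The homeomorphism $(x,\xi)\mapsto(\pi(x,\xi),\xi)$ is linear and unimodular over each orthant of $\R^s$. It carries $\widetilde\Sigma$ to the fan of $X_0\times(\PP^1)^s$. So $\widetilde\Sigma$ is a smooth complete fan, and its simplicial complex is the join
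$$
\widetilde\Delta=\Delta*S^0*\dots*S^0\qquad(s\mbox{ copies of }S^0).
$$
If $L_a$ is ample on $X_0$, the function
\begin{equation}\label{eq:convex}
h_a(\pi(x,\xi))+\kappa\sum_j|\xi_j|
\end{equation}
is strictly convex with respect to $\widetilde\Sigma$ for all large $\kappa$. Indeed, strict convexity holds across the walls which come from $\Sigma$, and the second term ensures it across the walls $\xi_j=0$. So $\widetilde\Sigma$ is projective.

\begin{definition}\label{def:XL}
We let $X$ be the toric manifold of $\widetilde\Sigma$, and $L=L_{\widetilde b}$.
\end{definition}

Thus $X$ is a bundle over $(\PP^1)^s$ with fiber $X_0$, and its dimension is $n$.

\subsection{The sets which occur}

Let $B$ be a set of vertices of $\widetilde\Delta$. We write $B^c=A_0\sqcup A_1\sqcup\dots\sqcup A_s$, where $A_0\subseteq\{1,\dots,N\}$ and $A_j\subseteq\{\nu_j^-,\nu_j^+\}$. Then
\begin{equation}\label{eq:join}
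\widetilde\Delta_{B^c}=\Delta_{A_0}*A_1*\dots*A_s.
\end{equation}
If some $A_j$ with $j\geq1$ is a single point, this complex is a cone. Otherwise it is the $m$-fold suspension of $\Delta_{A_0}$, where $m$ is the number of $j\geq1$ such that $A_j\neq\emptyset$.

\begin{lemma}\label{lem:occur}
Assume that $s\geq d+2r-1$.

\noindent(i) The set $B$ such that $B^c=P$ occurs for $\widetilde b$.

\noindent(ii) If $B$ occurs for $\widetilde b$, then $A_0=P$, or at least $r$ of the sets $A_1,\dots,A_s$ are nonempty.
\end{lemma}

\begin{proof}
For (i), take $(y,\eta)=(0,0)$. For (ii), let $(y,\eta)$ be a point which shows that $B$ occurs. If $y=0$, then $A_0=P$, because $b_i=1$ on $P$ and $b_i=-1$ elsewhere. Suppose that $y\neq0$. If $A_j$ is empty, we have $\la u_j,y\ra\leq\eta_j\leq0$. By Lemma \ref{lem:gale}, this fails for at least $r$ values of $j$.
\end{proof}

\subsection{The curvature of the bundle}

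Let $f:\R^d\to\R$ be an invariant weight of type $b$ on $X_0$, with local functions $\psi_\sigma$ as in (\ref{eq:weight}). For $v=\sum_{i\in\sigma}v_i\mu_i\in\R^d$, put
$$
\Psi_\sigma(w,v)=\psi_\sigma\bigl((e^{-v_i}w_i)_{i\in\sigma}\bigr)+\sum_{i\in\sigma}b_iv_i.
$$
This function is smooth on $U_\sigma\times\R^d$, and on the torus we have
\begin{equation}\label{eq:translate}
f(x+v)=\Psi_\sigma(w,v)+\sum_{i\in\sigma}b_it_i.
\end{equation}
Hence $\nabla f$ extends to a smooth map $J:X_0\to\R^d$, the moment map, which is given on $U_\sigma$ by $J(w)=\nabla_v\Psi_\sigma(w,0)$. On $D_i$ we have $\la\mu_i,J\ra=b_i\neq0$. So \emph{$J$ vanishes only at the points of the torus which lie over critical points of $f$}.

We define a function on the torus of $X$ by
$$
\varphi(x,\xi)=f\Bigl(x+\sum_{j=1}^sg(\xi_j)u_j\Bigr),\qquad g(\xi)=\tfrac12\log(1+e^{2\xi}).
$$

\begin{proposition}\label{prop:coupling}
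The function $\varphi$ is a weight of type $\widetilde b$. For every point of $X$, there is a point $w'\in X_0$ such that the Levi form of $\varphi$ at the given point is, in a suitable basis, the direct sum of the Levi form of $f$ at $w'$ and of the diagonal form with entries
$$
\la u_1,J(w')\ra,\ \dots,\ \la u_s,J(w')\ra.
$$
\end{proposition}

\begin{proof}
A maximal cone of $\widetilde\Sigma$ is given by a maximal cone $\sigma$ of $\Sigma$ and a choice of $\nu_j\in\{\nu_j^-,\nu_j^+\}$ for each $j$. Let $(w,\zeta)$ be the coordinates of its chart, so that
$$
(x,\xi)=\sum_{i\in\sigma}t_i(\mu_i,0)+\sum_j\tau_j\nu_j,\qquad t_i=-\log|w_i|,\quad\tau_j=-\log|\zeta_j|.
$$
Since $g(\tau)-\tau=g(-\tau)$, every choice of the $\nu_j$ gives the same formula
$$
x+\sum_jg(\xi_j)u_j=\sum_{i\in\sigma}t_i\mu_i+G(\zeta),\qquad G(\zeta)=\sum_j\tfrac12\log(1+|\zeta_j|^2)\,u_j.
$$
By (\ref{eq:translate}), we have $\varphi=\Psi_\sigma(w,G(\zeta))+\sum_{i\in\sigma}b_it_i$. The first term is smooth on the chart, so $\varphi$ is a weight of type $\widetilde b$.

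Fix a point $(w^0,\zeta^0)$ of the chart. Taylor's formula gives
$$
G=\operatorname{Re}H+G',\qquad G'(\zeta)=\sum_j\gamma_j|\zeta_j-\zeta_j^0|^2u_j+O(|\zeta-\zeta^0|^3),
$$
where $\gamma_j>0$ and $H=\sum_{i\in\sigma}H_i\mu_i$ is a holomorphic polynomial map to $\C^d$. We take $w_i'=e^{-H_i(\zeta)}w_i$ and $\zeta$ as new holomorphic coordinates. As $\psi_\sigma$ depends only on the moduli of its arguments,
$$
\Psi_\sigma(w,G(\zeta))=\Psi_\sigma(w',G'(\zeta))+\sum_{i\in\sigma}b_i\operatorname{Re}H_i(\zeta).
$$
The last sum is pluriharmonic, and
$$
\Psi_\sigma(w',G'(\zeta))=\psi_\sigma(w')+\sum_j\gamma_j\la u_j,J(w')\ra\,|\zeta_j-\zeta_j^0|^2+O(|\zeta-\zeta^0|^3).
$$
At $\zeta=\zeta^0$, the Levi form of this function has no mixed terms. After rescaling the $\zeta_j$, it is the direct sum in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:universal}]
Take $X$ and $L$ as in Definition \ref{def:XL}. The hypothesis $n\geq2d+2r-1$ means that $s\geq d+2r-1$.

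By Lemma \ref{lem:occur}(i), there is a set $B$ which occurs and such that $\widetilde\Delta_{B^c}$ is a subdivision of $K$. So (ii) follows from Theorem \ref{th:homotopy}, and the ``only if'' part of (i) follows from Proposition \ref{prop:ample}.

Suppose that $K$ is $(r-2)$-acyclic over $\kk$, and let $B$ occur. By (\ref{eq:join}) and Lemma \ref{lem:occur}(ii), the complex $\widetilde\Delta_{B^c}$ is a cone, or an $m$-fold suspension of $K$ with $m\geq0$, or an $r$-fold suspension of some complex, possibly empty. In each case it is $(r-2)$-acyclic over $\kk$. By Proposition \ref{prop:ample}, this completes the proof of (i).

For (iii), choose $f$ as in Proposition \ref{prop:remove}, and give $L$ the metric with weight $\varphi$. Consider a point of $X$ and the corresponding point $w'$ of Proposition \ref{prop:coupling}. If $J(w')\neq0$, the diagonal block has at least $r$ positive entries, by Lemma \ref{lem:gale}. If $J(w')=0$, then $w'$ is a point of the torus over a critical point of $f$. In the coordinates $\log z_j$, the Levi form of $f$ is one quarter of its Hessian on $\R^d$, and so it has at least $r$ positive eigenvalues there. Thus $L$ is $(n-r)$-positive.
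\end{proof}

\section{Undecidability}

We use the theorem of Adian and Rabin \cite{Adian,Rabin}: no algorithm decides whether a finite presentation defines the trivial group. The abelianization of a finitely presented group is computable. So the problem remains undecidable for presentations of perfect groups.

\begin{proof}[Proof of Theorem \ref{th:undecidable}]
Given a finite presentation of a perfect group $\Gamma$, triangulate the presentation complex. We obtain a connected simplicial complex $K$ of dimension at most $2$, with $\pi_1(K)=\Gamma$ and $H_1(K;\Z)=0$. It is $1$-acyclic over every field.

Apply Theorem \ref{th:universal} with $d=6$ and $r=3$, in dimension $q+3\geq17$. The resulting line bundle $L$ is $q$-ample over every field. It is $q$-positive if and only if $\Gamma$ is trivial. This proves the theorem when $n=q+3$.

When $n=q+3+m$ with $m>0$, we use $L\boxtimes\mathcal O(1)$ on $X\times\PP^m$. It is $q$-ample over every field, as we see by testing on line bundles with the K\"unneth formula. If $L$ is $q$-positive, the product with the Fubini--Study metric shows that $L\boxtimes\mathcal O(1)$ is $q$-positive. The converse follows by restriction to $X\times\{\mathrm{point}\}$, since restricting a Hermitian form to a subspace cannot increase the number of its nonpositive eigenvalues.
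\end{proof}

\begin{corollary}\label{co:enumerable}
Fix $n$ and $q$ as in Theorem \ref{th:undecidable}. The set of pairs $(\Sigma,b)$ such that $L_b$ is $q$-positive is recursively enumerable. The set of pairs such that $L_b$ is not $q$-positive is not recursively enumerable.
\end{corollary}

\begin{proof}
A quotient of two Fubini--Study metrics gives a metric on $L_b$. In the charts $U_\sigma$, its Levi form has coefficients which are explicit rational functions, with rational coefficients, of the $w_i$ and $\bar w_i$.

Let $(Z_\alpha)$ be the homogeneous coordinates of a monomial projective embedding of $X$. The real and imaginary parts of the functions $Z_\alpha\bar Z_\beta/\sum_\gamma|Z_\gamma|^2$ embed $X$ smoothly in a Euclidean space. Hence the polynomials in these functions, with rational coefficients, are dense in $C^2(X,\R)$. Having at least $n-q$ positive eigenvalues everywhere is an open condition. So $L_b$ is $q$-positive if and only if this condition holds after we add one of these polynomials to the weight.

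For each polynomial, the condition is a first-order statement about the real numbers, which can be decided by Tarski's algorithm \cite{Tarski}. This proves the first assertion. If the complementary set were also recursively enumerable, then $q$-positivity would be decidable.
\end{proof}

\section{The gap between ampleness and positivity}

\subsection{An acyclic complex}

\begin{proof}[Proof of Theorem \ref{th:gap}(i)]
Let $K$ be a triangulation of the $2$-complex of the presentation $\la\alpha,\beta\mid\alpha^3=\beta^5=(\alpha\beta)^2\ra$ of the binary icosahedral group. It is acyclic over $\Z$ and is not simply connected. Apply Theorem \ref{th:universal} with $d=6$. Assertion (i), with $r=(n-11)/2$, shows that $L$ is $\frac{n+11}{2}$-ample over every field. Assertion (ii), with $r=3$, shows that $L$ is not $(n-3)$-positive.
\end{proof}

\subsection{Repeating the vectors of $\Phi$}

To obtain Fano manifolds, we use the wedge construction, see for instance \cite{BBCG}. It is most easily described with partition polytopes.

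Let $Y$ be any projective toric manifold, with complex $\Delta$ and divisor classes $\Phi=(\phi_i)$. Let $\kappa_i\geq1$ be integers. Form the sequence $\widehat\Phi$ in which each $\phi_i$ is repeated $\kappa_i$ times, and call the $\kappa_i$ corresponding indices a \emph{block}.

Let $\omega$ be an ample class on $Y$. It lies in the cone generated by $(\phi_i)_{i\in I}$ exactly when $I^c\in\Delta$, and the minimal such families are bases of $\operatorname{Pic}(Y)$. The minimal families extracted from $\widehat\Phi$ are the same bases. So the partition polytope
$$
\Bigl\{(x_l)\,;\ x_l\geq0,\ \sum_lx_l\widehat\phi_l=\omega\Bigr\}
$$
is a Delzant polytope, of which every equation $x_l=0$ defines a facet. Its toric manifold $\widehat Y$ has dimension $\dim Y+\sum_i(\kappa_i-1)$. It has the same Picard group and the same ample cone as $Y$, and its anticanonical class is $\sum_i\kappa_i\phi_i$. A set of indices is a face of its complex $\widehat\Delta$ if and only if the blocks which it contains entirely form a face of $\Delta$.

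\begin{lemma}\label{lem:wedge}
Let $\lambda\in\operatorname{Pic}(Y)=\operatorname{Pic}(\widehat Y)$, and let $\widehat B$ be a set of indices of $\widehat\Phi$.

\noindent(i) If $\widehat B$ is not a union of blocks, then $\widehat\Delta_{\widehat B^c}$ is a cone.

\noindent(ii) If $\widehat B$ is the union of the blocks indexed by $B$, then $\widehat B$ occurs for $\lambda$ on $\widehat Y$ if and only if $B$ occurs for $\lambda$ on $Y$. Moreover, $\widehat\Delta_{\widehat B^c}$ is homeomorphic to the $m$-fold suspension of $\Delta_{B^c}$, where $m=\sum_{i\notin B}(\kappa_i-1)$.
\end{lemma}

\begin{proof}
In (i), take an index in $\widehat B^c$ whose block meets $\widehat B$. Adding it to a subset of $\widehat B^c$ never completes a block, so it is the apex of a cone.

In (ii), the two flipped cones are equal, and we apply (\ref{eq:occurs}). The complex $\widehat\Delta_{\widehat B^c}$ is obtained from $\Delta_{B^c}$ by doubling a vertex $m$ times. Doubling a vertex $v$ into $v',v''$ produces the suspension: if we subdivide the edge $v'v''$, we obtain the join of the original complex with the two points $v'$ and $v''$.
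\end{proof}

\subsection{Fano manifolds}

\begin{proof}[Proof of Theorem \ref{th:gap}(ii)]
Let $K$ be a triangulation of the real projective plane, and let $d=6$. We fix $X_0$ and $P$ as in Lemma \ref{lem:embed}, and an ample divisor $\sum_i\kappa_iD_i$ on $X_0$ with all $\kappa_i\geq1$. We put $m_0=\sum_{i\in P}(\kappa_i-1)$ and $C_0=m_0+2$.

Let $r\geq2$ and $s=2r+5$, and let $X$ and $L$ be as in Definition \ref{def:XL}. We give the multiplicity $\kappa_i$ to the ray $(\mu_i,0)$, and a large multiplicity $\kappa$ to each ray $\nu_j^\pm$. By (\ref{eq:convex}), these multiplicities are the coefficients of an ample divisor on $X$. Hence $\widehat X$ is a Fano manifold. For fixed $r$, its dimension is $\widehat n=2s\kappa+O(1)$. Let $\widehat L$ be the line bundle on $\widehat X$ which has the same class as $L$.

Consider a set $\widehat B$ which occurs for $\widehat L$, and such that the full subcomplex on $\widehat B^c$ has some nonzero reduced homology over $\C$. By Lemma \ref{lem:wedge}, it comes from a set $B$ which occurs for $L$, and $\widetilde\Delta_{B^c}$ is not acyclic over $\C$. Now $K$ is acyclic over $\C$. So, in (\ref{eq:join}), we have $A_0\neq P$, and no $A_j$ with $j\geq1$ is a single point. By Lemma \ref{lem:occur}, at least $r$ of the pairs $\{\nu_j^-,\nu_j^+\}$ are contained in $B^c$. Therefore the subcomplex on $\widehat B^c$ is a suspension of order at least $2r(\kappa-1)$. By Proposition \ref{prop:ample}, $\widehat L$ is $q$-ample for
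$$
q=\widehat n-2r(\kappa-1).
$$
When $\kappa\to\infty$, the ratio $q/\widehat n$ tends to $1-r/(2r+5)$. This is less than $\frac12+\epsilon$ if $r$ was chosen large enough.

On the other hand, the set $B$ with $B^c=P$ occurs. On $\widehat X$, it gives the $m_0$-fold suspension of the projective plane, whose integral homology in degree $m_0+1$ is $\Z/2$. This complex is not $(m_0+1)$-connected. By Theorem \ref{th:homotopy}, no metric on $\widehat L$ has curvature with at least $m_0+3$ positive eigenvalues at every point. Finally, $C_0=m_0+2$ depends neither on $r$ nor on $\kappa$.
\end{proof}

\end{document}
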